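\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}

\title[Triple bubbles for the $\ell_1$ perimeter]{The triple-bubble problem for the $\ell_1$ perimeter in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the planar triple-bubble problem for the $\ell_1$ perimeter, for arbitrary prescribed areas and among all sets of finite perimeter. The minimal perimeter is attained by a cluster of one of five explicit types, and each type is needed. In two of them one chamber is partially sunk into another, which never happens for double bubbles. We also characterise all minimisers and obtain the leading order of the minimal perimeter of three sets on the square lattice.
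\end{abstract}

\maketitle

\section{Introduction}

The triple-bubble problem asks for the cheapest way of enclosing and separating three regions of given size. In the Euclidean plane it was solved by Wichiramala \cite{Wichiramala}, following the solution of the double-bubble problem in \cite{Foisy}. See \cite{Lawlor} for a second proof, \cite{Hutchings,Milman} for higher dimensions, and \cite{Wang} for the hyperbolic plane.

Less is known when the cost of an interface depends on its direction. The basic crystalline example is the $\ell_1$ perimeter, which is the continuum limit of bond counting on $\Z^2$. Morgan, French, and Greenleaf \cite{Morgan} developed existence and regularity for anisotropic planar clusters and found the three types of $\ell_1$ double bubbles. Another proof is in \cite{Duncan0}, and weighted interfaces are treated in \cite{Wecht,FGS2}. Double bubbles have since been studied on the square lattice \cite{FGS,Duncan}, in the hexagonal norm \cite{Duncan3}, and in three dimensions \cite{FGS3}. Recent work on anisotropic partitions with unbounded or periodic chambers includes \cite{Benitez,Nobili}. To our knowledge, the $\ell_1$ problem for three arbitrary areas has remained open.

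The purpose of this paper is to solve it. For a set $F\subset\R^2$ of finite perimeter, with reduced boundary $\partial^*F$ and normal $\nu$, let $\Per(F)=\int_{\partial^*F}(|\nu_1|+|\nu_2|)\,{\rm d}\mathcal H^1$. A {\it cluster} is a triple $(A,B,C)$ of disjoint sets of finite perimeter and finite area, called {\it chambers}. Its perimeter
\[
P(A,B,C)=\tfrac12\big(\Per(A)+\Per(B)+\Per(C)+\Per(A\cup B\cup C)\big)
\]
counts each interface once. Given $a\ge b\ge c>0$ and $V=a+b+c$, we consider
\begin{equation}\label{eq:tbp}
\min\{P(A,B,C)\colon |A|=a,\ |B|=b,\ |C|=c\}.
\end{equation}

\begin{figure}[h]
\begin{tikzpicture}[scale=0.72]
\draw (0,0) rectangle (1.2,2.1);
\draw[fill=black!12] (1.2,0) rectangle (2.1,1.2);
\draw[fill=black!35] (1.2,1.2) rectangle (1.8,1.8);
\node at (1.05,-0.45) {I};
\begin{scope}[xshift=4.4cm]
\draw (-1.54,0) rectangle (0,2.2);
\draw[fill=black!12] (0,0) rectangle (1.6,2);
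\draw[fill=black!35] (0,1.72) rectangle (0.6,2.2);
\node at (0,-0.45) {II};
\end{scope}
\begin{scope}[xshift=6.8cm]
\draw (0,0) rectangle (2,2);
\draw[fill=black!12] (0,1.833) rectangle (0.75,2.333);
\draw[fill=black!35] (0.75,2) rectangle (1.167,2.333);
\node at (1,-0.45) {III};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (0,0) rectangle (1.6,2);
\draw[fill=black!12] (1.6,0) rectangle (3,2);
\draw[fill=black!35] (1.3,1.55) rectangle (1.75,2);
\node at (1.5,-0.45) {IV};
\end{scope}
\begin{scope}[xshift=13.4cm]
\draw (0,0) rectangle (2.1,2.1);
\draw[fill=black!12] (0,0) rectangle (0.55,0.55);
\draw[fill=black!35] (1.7,1.7) rectangle (2.1,2.1);
\node at (1.05,-0.45) {V};
\end{scope}
\end{tikzpicture}
\caption{The five types: $A$ is white, $B$ is light, and $C$ is dark}
\label{fig:types}
\end{figure}

We first describe the candidates, see Figure \ref{fig:types}. Define a symmetric operation by setting, for $\xi\ge\eta\ge0$,
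\[
\xi\oplus\eta=\eta\oplus\xi=
\begin{cases}\sqrt{3(\xi^2+\eta^2)}&\text{if }\xi^2\le2\eta^2,\\ \sqrt2\,\xi+\eta&\text{if }\xi^2\ge2\eta^2.\end{cases}
\]
For parameters
\begin{equation}\label{eq:st}
0<s\le1,\qquad 0<t<\frac{s}{1+s},
\end{equation}
let $Q=[0,s]\times[2+t-s(1-t),2+t]$ and $\omega=s(s-t-st)$, which is the area of the part of $Q$ below height $2$. A {\it model} is a cluster with areas $a,b,c$ of one of the following types.

\smallskip\noindent{\bf Type I} (three rectangles). Let $\psi=\sqrt b\oplus\sqrt c$. Put $(h,k)=(\sqrt a,\psi)$ if $\psi^2\le a$, $h=k=\sqrt{(2a+\psi^2)/3}$ if $a\le\psi^2\le4a$, and $(h,k)=(\sqrt{2a},\psi/\sqrt2)$ if $\psi^2\ge4a$. Define $w,w'$ by $w'/w=\min\{1,\sqrt{2c/b}\}$ and $b/w+c/w'=k$. Then
\[
A=[-a/h,0]\times[0,h],\quad B=[0,w]\times[0,b/w],\quad C=[0,w']\times[b/w,k].
\]

\noindent{\bf Type II} ($C$ partially sunk into $B$). This is the dilation by some $\lambda>0$ of
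\[
A=[-\tfrac12(2-s)(2+t),0]\times[0,2+t],\quad B=\big([0,1+s]\times[0,2]\big)\setminus Q,\quad C=Q,
\]
where $s,t$ satisfy \eqref{eq:st}. Thus
\begin{equation}\label{eq:II}
(a,b,c)=\lambda^2\big(\tfrac12(2-s)(2+t)^2,\ 2+2s-\omega,\ s^2(1-t)\big).
\end{equation}

\noindent{\bf Type III} ($B$ partially sunk into $A$). This is the dilation by some $\lambda>0$ of
\[
A=[0,2]^2\setminus Q,\quad B=Q,\quad C=[s,s+(2-s)t]\times[2,2+t],
\]
where $s,t$ satisfy \eqref{eq:st} and $t>(1-s)/(2-s)$. Thus
\begin{equation}\label{eq:III}
(a,b,c)=\lambda^2\big(4-\omega,\ s^2(1-t),\ (2-s)t^2\big).
\end{equation}

\noindent{\bf Type IV} (a square in a double bubble). A rectangle of width $\sqrt{3V/2}$ and height $\sqrt{2V/3}$ is cut in two by a vertical segment. The chamber $C$ is a square in the rectangle which lies along its top side, meets the segment, and does not touch the vertical sides. What remains of the two parts is $A$ and $B$.

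\smallskip\noindent{\bf Type V} (two corners). Here $\sqrt b+\sqrt c<\sqrt V$. The union of the chambers is a square, and $B$ and $C$ are squares in two opposite corners of it.

\smallskip
The {\it width} of a set is the measure of the set of $x$ such that the vertical line through $(x,0)$ meets it in positive length. The {\it height} is defined with horizontal lines. The {\it dimensions} of a cluster are the widths and heights of $A$, $B$, $C$, and $A\cup B\cup C$. The cluster is {\it orthoconvex} if each of these four sets meets almost every horizontal and vertical line in a possibly empty interval, up to a null set. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $a\ge b\ge c>0$.
\begin{enumerate}
\item[\rm i] {\rm (Minimal perimeter)} The minimum in \eqref{eq:tbp} is attained by a model. It equals $\min\{P_{\rm I},P_{\rm II},P_{\rm III},P_{\rm IV},P_{\rm V}\}$, where
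\begin{align*}
P_{\rm I}&=2\big(\sqrt{2a}\oplus(\sqrt b\oplus\sqrt c)\big),& P_{\rm IV}&=2\sqrt{6V}+2\sqrt c,\\
P_{\rm II}&=\inf 2\lambda(6+s+2t-st),& P_{\rm V}&=4\sqrt V+2\sqrt b+2\sqrt c,\\
P_{\rm III}&=\inf 2\lambda(4+s+2t-st).
\end{align*}
The infima are over the solutions $(\lambda,s,t)$ of \eqref{eq:II} and \eqref{eq:III}, respectively, in the parameter ranges given above, with $\inf\emptyset=\infty$.
\item[\rm ii] {\rm (Minimisers)} A cluster with areas $a,b,c$ solves \eqref{eq:tbp} if and only if it is orthoconvex and has the dimensions of a model of least perimeter, possibly after interchanging the axes and chambers of equal area.
\item[\rm iii] {\rm (Occurrence)} For each of the five types there are areas for which all models of least perimeter are of that type.
\end{enumerate}
\end{theorem}

An orthoconvex chamber whose area is the product of its width and its height is a rectangle. By ii, the rectangular chambers of a model therefore reappear in every minimiser with the same dimensions, although their position may vary.

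Our starting point is the row-by-row estimate of Friedrich, G\'orny, and Stefanelli \cite[Section~4]{FGS}, which bounds the energy inside a row in terms of the phases present in it. Its continuum version for two chambers is in \cite{FGS2}. We apply it to rows and columns at once and record only how much room is taken by each combination of chambers. This gives a bilinear problem in fourteen variables. A related cost, for partitions of a fixed square into three zones, appears in parallel computing \cite{Beaumont}; in our problem the container is an unknown.

The bilinear problem is introduced in Section \ref{sec:frames}, and the models are examined in Section \ref{sec:models}. In Section \ref{sec:pressures} we derive optimality conditions and an instability lemma. Solutions with at most three kinds of rows and of columns are sorted into four classes in Section \ref{sec:classes}, which are analysed in Sections \ref{sec:zero} and \ref{sec:other}. Section \ref{sec:all} removes this restriction and completes the proof of Theorem \ref{thm:main}.

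The theorem also has a consequence for the three-set version of the lattice problem of \cite{FGS}, in which all interfaces have the same weight. For disjoint finite sets $A,B,C\subset\Z^2$, count the nearest-neighbour pairs whose points lie in different members of the partition $\{A,B,C,\Z^2\setminus(A\cup B\cup C)\}$. Let $m_\Z$ be the least such number for given cardinalities $a,b,c$.

\begin{corollary}[Lattice triple bubble]\label{cor:lattice}
There is an absolute constant $K$ such that $m\le m_\Z\le m+KV^{1/4}$ for all integers $a\ge b\ge c\ge1$, where $m$ is the value in Theorem {\rm\ref{thm:main}.i}.
\end{corollary}

This is proved in Section \ref{sec:lattice}.

\section{A finite-dimensional formulation}\label{sec:frames}

We label the chambers $1,2,3$. Their areas $a_1,a_2,a_3$ are $a,b,c$ in some order. Relations between sets are understood up to null sets.

\subsection{Frames}
A {\it frame} consists of measurable sets $X_i,Y_i\subset\R$ of finite measure, $i=1,2,3$. We write $R_i=X_i\times Y_i$, and call
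\[
w_i=|X_i|,\quad h_i=|Y_i|,\quad W=|X_1\cup X_2\cup X_3|,\quad H=|Y_1\cup Y_2\cup Y_3|
\]
the {\it dimensions} of the frame. The frame is {\it admissible} if
\begin{equation}\label{eq:adm}
\Big|\bigcup_{i\in I}R_i\Big|\ge\sum_{i\in I}a_i\qquad\text{for all }\emptyset\ne I\subset\{1,2,3\},
\end{equation}
and its {\it energy} is
\[
E=W+H+\sum_{i=1}^3(w_i+h_i).
\]

\begin{proposition}\label{prop:rows}
Every cluster has an admissible frame with the same dimensions. Moreover $P\ge E$, with equality if and only if the cluster is orthoconvex.
\end{proposition}

\begin{proof}
Let $X_i$ and $Y_i$ be the sets of coordinates of the vertical and horizontal lines which meet chamber $i$ in positive length. By Fubini's theorem the chamber is contained in $R_i$, which gives \eqref{eq:adm}.

For a set $F$ of finite perimeter, $\int_{\partial^*F}|\nu_1|\,{\rm d}\mathcal H^1$ is the integral, over horizontal lines, of the number of essential boundary points of the slice of $F$, see \cite[Section~3.11]{AFP}. A slice of positive finite length has at least two such points, and exactly two if and only if it is an interval. The same holds for vertical lines. Hence $\Per(F)$ is at least twice the sum of the width and the height of $F$. We apply this to the three chambers and to their union.
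\end{proof}

From now on $m$ denotes the least energy of an admissible frame, and frames attaining it are called {\it optimal}. We shall see that $m$ is the minimum in \eqref{eq:tbp}. It does not depend on the order of the areas.

\subsection{Rows and columns}
The {\it type} of the row at height $y$ is the set $\{i\colon y\in Y_i\}$. For nonempty $S\subset\{1,2,3\}$ let $y_S$ be the measure of the rows of type $S$. Column types $T$ and the numbers $x_T$ are defined in the same way. We write $12$ for $\{1,2\}$, and so on. A type is {\it used} if its measure is positive, and {\it pure} if it is a singleton. Then
\begin{equation}\label{eq:bilinear}
E=\sum_T(\#T+1)x_T+\sum_S(\#S+1)y_S,\qquad
\Big|\bigcup_{i\in I}R_i\Big|=\sum_{S\cap T\cap I\ne\emptyset}x_Ty_S .
\end{equation}
Any fourteen nonnegative numbers $x_T,y_S$ come from a frame. In particular, optimal frames exist. We refer to the interchange of the two axes as {\it transposition}.

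A {\it filling} is a family of numbers $z^i_{ST}\ge0$, $i\in S\cap T$, such that
\[
\sum_iz^i_{ST}\le1,\qquad \sum_{S,T}z^i_{ST}\,x_Ty_S=a_i .
\]
It tells which fraction of the {\it cell} $(S,T)$ is given to chamber $i$. By the supply--demand theorem \cite{Gale}, a filling exists if and only if \eqref{eq:adm} holds. For a filling, let $v_S\in\R^3$ have the entries $\sum_Tz^i_{ST}x_T$ for $i\in S$, and $0$ for $i\notin S$. Then $\sum_Sy_Sv_S=(a_1,a_2,a_3)$.

\section{The models}\label{sec:models}

We begin with the operation $\oplus$.

\begin{lemma}\label{lem:oplus}
Let $\xi,\eta>0$.
\begin{enumerate}
\item[\rm (a)] We have $\xi\oplus\eta=\max_{0\le\theta\le1}(\sqrt{1+\theta}\,\xi+\sqrt{2-\theta}\,\eta)$. Hence $\oplus$ is convex, $\xi\oplus\eta\le\sqrt{3(\xi^2+\eta^2)}$, and $\xi\oplus\eta<\sqrt2(\xi+\eta)$.
\item[\rm (b)] The strictly convex function $\xi^2/h+\eta^2/k+h+k+\max\{h,k\}$ of $h,k>0$ has minimum $2(\xi\oplus\eta)$. The minimiser is $(\xi/\sqrt2,\eta)$ if $\xi^2\ge2\eta^2$, it is $(\xi,\eta/\sqrt2)$ if $\eta^2\ge2\xi^2$, and it has $h=k=\sqrt{(\xi^2+\eta^2)/3}$ otherwise.
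\item[\rm (c)] We have $(\xi^2/h+\eta^2/k)(h+k+\max\{h,k\})\ge(\xi\oplus\eta)^2$, with equality exactly at the multiples of the minimiser in {\rm(b)}.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression in (a) is concave in $\theta\in[-1,2]$. Its maximum there is $\sqrt{3(\xi^2+\eta^2)}$, attained at $1+\theta=3\xi^2/(\xi^2+\eta^2)$. This point lies in $[0,1]$ exactly when $1/2\le\xi^2/\eta^2\le2$. Otherwise the maximum over $[0,1]$ is at the nearer endpoint. This proves (a).

For (b), use $\max\{h,k\}\ge\theta h+(1-\theta)k$, the arithmetic--geometric mean inequality, and (a). Substitution shows that equality holds at the stated points. For (c), apply (b) to $(\lambda h,\lambda k)$ and minimise over $\lambda>0$.
\end{proof}

All models are orthoconvex, so that their perimeter is the energy of their frame. Adding up the dimensions gives the expressions in Theorem \ref{thm:main}.i.

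A model of Type I always exists. So does one of Type IV, with $C$ placed on the side of $A$: from $a+c\ge V/2$ and $a+c\ge2c$ we see that the width $(a+c)/\sqrt{2V/3}$ of that part exceeds $\sqrt c$. If $P_{\rm V}\le P_{\rm IV}$, then $\sqrt b\le(\sqrt6-2)\sqrt V<\sqrt V/2$, and a model of Type V exists. Consequently,
\begin{equation}\label{eq:upper}
m\le\min\{P_{\rm I},P_{\rm II},P_{\rm III},P_{\rm IV},P_{\rm V}\}.
\end{equation}
By Lemma \ref{lem:oplus}(a),
\begin{equation}\label{eq:PI}
P_{\rm I}\le2\sqrt{3(3V-a)}.
\end{equation}
The right-hand side is smaller than $2\sqrt{8V}$ unless $a=b=c$. In that case $P_{\rm I}=(4\sqrt3+2\sqrt2)\sqrt a<2\sqrt{24a}$. Thus we always have
\begin{equation}\label{eq:eight}
m<2\sqrt{8V}.
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}.iii}]
In Type II we have $2<b/\lambda^2<4$, $2(2-s)<a/\lambda^2<25/4$, and $s^2/(1+s)<c/\lambda^2<1$. Hence $b/a>8/25$ and $c<a/2$. If moreover $a=b$, then $2(2-s)<2+2s$, so that $s>1/2$ and $c/b>1/24$.

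In Type III the conditions on $t$ force $s>1/2$. Hence $3<a/\lambda^2<4$ and $1/6<b/\lambda^2<1$, which gives $1/24<b/a<1/3$.

These restrictions account for the entries $\infty$ in the table below. The second line comes from \eqref{eq:II} with $(\lambda,s,t)=(1,\frac13,\frac18)$, and the third from \eqref{eq:III} with $(\lambda,s,t)=(1,\frac34,\frac13)$. Values are rounded to three decimals.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
(a,b,c)&P_{\rm I}&P_{\rm II}&P_{\rm III}&P_{\rm IV}&P_{\rm V}\\ \hline
(1,1,1)&\mathbf{9.757}&\infty&\infty&10.485&10.928\\
(\frac{1445}{384},\frac{47}{18},\frac7{72})&13.086&\mathbf{\le13.084}&\infty&13.086&14.031\\
(\frac{31}8,\frac38,\frac5{36})&10.351&\infty&\mathbf{\le10.334}&11.009&10.350\\
(1,1,\frac1{100})&7.177&\infty&\infty&\mathbf{7.146}&7.871\\
(1,\frac1{100},\frac1{100})&4.490&\infty&\infty&5.148&\mathbf{4.440}
\end{array}
\]
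Each type is strictly best in one line.
\end{proof}

We also need to rule out a natural competitor, in which a small rectangle is attached to the outside of a pair of rectangles.

\begin{lemma}\label{lem:attached}
Let $\{i,j,k\}=\{1,2,3\}$, $a_i\ge a_j$, and $a_k\le\max\{a_i/2,(a_i+a_j)/3\}$. Then
\[
\Psi:=2\sqrt{2a_k}+2\sqrt2\,(\sqrt{a_i}\oplus\sqrt{a_j})>m .
\]
\end{lemma}

\begin{proof}
Suppose first that $a_j\le a_i/2$, and scale so that $a_i=1$. Then $a_k\le1/2$ as well. Put $\sigma=\sqrt{2a_j}+\sqrt{2a_k}\le2$ and $\psi=\sqrt{a_j}\oplus\sqrt{a_k}<\sigma$. We have $\Psi=2(2+\sigma)$ and $P_{\rm I}=2(\sqrt2\oplus\psi)$. If $\psi\le1$, then $P_{\rm I}=2(2+\psi)<\Psi$.

If $\psi>1$, then $\sigma=1+r$ with $0<r\le1$. The point $(\sqrt{2a_j},\sqrt{2a_k})$ is a convex combination of $(1,0)$, $(0,1)$, and $(1,1)$, with weight $r$ on the last. Convexity gives $\psi\le1+(\sqrt3-1)r$, and therefore
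\[
P_{\rm I}^2/4\le6+3\psi^2\le9+4.4r+1.61r^2<(3+r)^2=\Psi^2/4 .
\]

Suppose now that $a_j>a_i/2$, and scale so that $V=1$. Then $r:=a_k\le1/4$ and $\Psi=2\sqrt{2r}+2\sqrt{6(1-r)}$. If $r\le1/10$, we have
\[
\sqrt6\,(1-\sqrt{1-r})=\frac{\sqrt6\,r}{1+\sqrt{1-r}}\le0.4\sqrt r<(\sqrt2-1)\sqrt r ,
\]
so that $\Psi>2\sqrt6+2\sqrt r\ge P_{\rm IV}$. If $1/10\le r\le1/4$, we use \eqref{eq:PI} and $a\ge(1-r)/2$ to get
\[
P_{\rm I}^2/4\le\tfrac{15}2+\tfrac32r<6-4r+4\sqrt{3r(1-r)}=\Psi^2/4 .
\]
The strict inequality holds at both endpoints, hence in between by concavity.
\end{proof}

\section{Pressures and protrusions}\label{sec:pressures}

Given $p=(p_1,p_2,p_3)$ with nonnegative entries, set
\[
g(S)=\sum_Tx_T\max_{i\in S\cap T}p_i,\qquad \max\emptyset=0 .
\]
This is the largest value that a row of type $S$ can hold, if unit length of chamber $i$ is worth $p_i$. The next proposition, like every statement about rows below, has a counterpart for columns.

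\begin{proposition}\label{prop:pressure}
For every optimal frame there are {\rm pressures} $p_1,p_2,p_3>0$, the same for rows and for columns, with the following properties.
\begin{enumerate}
\item[\rm (a)] We have $g(S)\le\#S+1$ for all $S$, with equality if $S$ is used.
\item[\rm (b)] We have $\sum_ip_ia_i=\sum_S(\#S+1)y_S=m/2$.
\item[\rm (c)] For every filling and every used $S$, we have $p\cdot v_S=\#S+1$, and the support of $v_S$ is $S$. Every cell of positive area with $S\cap T\ne\emptyset$ is completely given to chambers of maximal pressure in $S\cap T$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply the Fritz John multiplier rule \cite{MF} to \eqref{eq:adm}--\eqref{eq:bilinear}. It gives numbers $\mu_0,\mu_I\ge0$, not all zero, where $\mu_I=0$ unless the constraint $I$ is active, such that
\begin{equation}\label{eq:FJ}
\sum_Tx_T\sum_{I\colon I\cap S\cap T\ne\emptyset}\mu_I\le\mu_0(\#S+1),
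\end{equation}
with equality if $y_S>0$. The same numbers work for columns. Put $p_i=\sum_{I\ni i}\mu_I$. Multiplying \eqref{eq:FJ} by $y_S$ and summing, we get
\[
\sum_ip_ia_i=\mu_0\sum_S(\#S+1)y_S .
\]
So $\mu_0>0$, and we take $\mu_0=1$. Together with the same identity for columns this proves (b).

The inner sum in \eqref{eq:FJ} is at least $\max_{i\in S\cap T}p_i$. Hence $p\cdot v_S\le g(S)\le\#S+1$ for every filling. After multiplication by $y_S$ and summation, the outer terms agree by (b). So both inequalities are equalities for used $S$, which proves (a).

If $S$ is used and $i\in S$, then $p\cdot v_S=\#S+1>g(S\setminus\{i\})$. It follows that $p_i>0$ and that the $i$-th entry of $v_S$ is positive. The last assertion in (c) now follows from $p\cdot v_S=g(S)$.
\end{proof}

Two consequences of (a) will be used repeatedly. First,
\begin{equation}\label{eq:two}
p_iw_i\le2,\quad\text{with equality if the pure row $i$ is used.}
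\end{equation}
Second, if the row $S$ is used and $i\in S$, then $g(S)-g(S\setminus\{i\})\ge1$. Therefore, if $L\subset S\setminus\{i\}$ and $p_j\ge p_i$ for all $j\in L$,
\begin{equation}\label{eq:half}
\Big|X_i\setminus\bigcup_{j\in L}X_j\Big|\ge\frac1{p_i}\ge\frac{w_i}2 .
\end{equation}

The following lemma excludes most of the frames in which one chamber sticks out of another.

\begin{lemma}\label{lem:protrusion}
Suppose that an optimal frame uses both the pure row $i$ and the pure column $i$. If $S$ is a used row with $i\notin S$, then $|X_i\setminus\bigcup_{j\in S}X_j|<w_i/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:two}, any optimal frame using both pure types has $w_i=h_i$. Suppose that the asserted inequality fails. For small $\varepsilon>0$, turn rows of type $S$ of measure $\varepsilon$ into rows of type $S\cup\{i\}$, and delete pure rows $i$ of measure $\varepsilon/2$. The energy does not change. The left-hand side of \eqref{eq:adm} does not change if $i\notin I$. If $i\in I$, it gains at least $\varepsilon w_i/2$ and loses $\varepsilon w_i/2$.

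The new frame is thus optimal, and it still uses both pure types. But $h_i$ has increased by $\varepsilon/2$ while $w_i$ is unchanged, a contradiction.
\end{proof}

\begin{lemma}\label{lem:span}
If an optimal frame has $w_1=W$ and $h_1=H$, then it has the dimensions of a model of Type {\rm V}, and $R_2\cap R_3=\emptyset$.
\end{lemma}

\begin{proof}
Since $WH\ge V$ and $w_ih_i\ge a_i$, we have
\[
m=2W+2H+w_2+h_2+w_3+h_3\ge4\sqrt V+2\sqrt{a_2}+2\sqrt{a_3}\ge P_{\rm V}\ge m .
\]
So $a_1=a$, $W=H=\sqrt V$, and $w_i=h_i=\sqrt{a_i}$ for $i=2,3$. The model exists because $P_{\rm V}\le P_{\rm IV}$. The last claim follows from \eqref{eq:adm} with $I=\{2,3\}$.
\end{proof}

\section{Classification of reduced frames}\label{sec:classes}

We call an optimal frame {\it reduced} if it uses at most three row types and at most three column types. Chambers $i$ and $j$ {\it overlap} if $|R_i\cap R_j|>0$, that is, if they share both a used row and a used column. From \eqref{eq:half} we get:
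\begin{equation}\label{eq:visible}
\parbox{0.82\textwidth}{if $i$ and $j$ overlap and $p_i\le p_j$, then some used row and some used column contain $i$ but not $j$.}
\end{equation}
A reduced frame belongs to {\it Class} $\mathcal O_n$ if exactly $n\in\{0,1,2,3\}$ pairs of chambers overlap. We shall see that Class $\mathcal O_0$ leads to Type I, Class $\mathcal O_1$ to Types II, III, and IV, and Class $\mathcal O_2$ to Type V, while Class $\mathcal O_3$ is empty.

In what follows, having the dimensions of a model is always meant up to transposition and to interchanging chambers of equal area.

\section{Analysis of Class $\mathcal O_0$}\label{sec:zero}

\begin{proposition}\label{prop:zero}
A frame in Class $\mathcal O_0$ has the dimensions of the model of Type {\rm I}.
\end{proposition}

\begin{proof}
Proposition \ref{prop:pressure}(c) gives $w_ih_i=a_i$ for all $i$. Each pair of chambers has no common column or no common row, and two of the three pairs are alike in this respect. After transposing and relabelling, $X_1$ is disjoint from $X_2\cup X_3$.

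{\bf Step 1: $X_2$ and $X_3$ are not disjoint.} Suppose that they are. Then
\[
m\ge\sum_i\Big(\frac{2a_i}{h_i}+h_i\Big)+\max_ih_i .
\]
For any positive $h_i$, the right-hand side is the energy of three rectangles placed side by side. So equality holds, and $(h_1,h_2,h_3)$ minimises this expression. If the heights are equal, then $m\ge2\sqrt{8V}$, against \eqref{eq:eight}.

Otherwise we relabel so that $h_3<\max\{h_1,h_2\}$. Then $h_3=\sqrt{2a_3}$. Moreover, $(h_1,h_2)$ is a local, hence global, minimiser of the function in Lemma \ref{lem:oplus}(b) with $\xi^2=2a_1$ and $\eta^2=2a_2$. Thus
\[
m=2\sqrt{2a_3}+2\sqrt2(\sqrt{a_1}\oplus\sqrt{a_2}),\qquad 2a_3<\max\{a_1,a_2,\tfrac23(a_1+a_2)\}.
\]
This contradicts Lemma \ref{lem:attached}.

{\bf Step 2: the dimensions.} By Step 1, $Y_2$ and $Y_3$ are disjoint. Let $a_2\ge a_3$, $k=h_2+h_3$, and $q(r)=(\sqrt r\oplus\sqrt{a_3})^2$. We have $W\ge w_1+\max\{w_2,w_3\}$ and $H\ge\max\{h_1,k\}$. By Lemma \ref{lem:oplus}(c), $w_2+w_3+\max\{w_2,w_3\}\ge q(a_2)/k$. Therefore
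\begin{equation}\label{eq:T}
m\ge\frac{2a_1}{h_1}+\frac{q(a_2)}k+h_1+k+\max\{h_1,k\}.
\end{equation}
For any positive $a_1,a_2,h_1,k$, the right-hand side is the energy of three rectangles of areas $a_1,a_2,a_3$, with the second and third stacked next to the first. So all these inequalities are equalities, and Lemma \ref{lem:oplus} determines all dimensions. If $a_1\ge a_2$, they are those of Type I.

{\bf Step 3: $a_1\ge a_2$.} Suppose that $a_1<a_2$. The derivative $q'(r)$ equals $1+\sqrt{2a_3/r}$, $3$, and $2+\sqrt{2a_3/r}$ on $(0,a_3/2]$, $[a_3/2,2a_3]$, and $[2a_3,\infty)$, respectively. Hence $q$ is concave and $q'>2$. Exchanging $a_1$ and $a_2$ in \eqref{eq:T} cannot lower the right-hand side. This gives
\[
\frac{2(a_2-a_1)}{h_1}\ge\frac{q(a_2)-q(a_1)}k\ge\frac{q'(a_2)(a_2-a_1)}k ,
\]
so that $2k/h_1\ge q'(a_2)>2$. As $k>h_1$, Lemma \ref{lem:oplus}(b) yields $h_1^2=2a_1$, $k^2=q(a_2)/2$, and
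\[
m=2\sqrt{2a_1}+2\sqrt2(\sqrt{a_2}\oplus\sqrt{a_3}).
\]
The inequality $2k/h_1\ge q'(a_2)$ now reads
\[
a_1\le\frac{q(a_2)}{q'(a_2)^2}=\max\Big\{\frac{a_2}2,\frac{a_2+a_3}3\Big\}.
\]
This again contradicts Lemma \ref{lem:attached}.
\end{proof}

\section{Analysis of the remaining classes}\label{sec:other}

\subsection{Class $\mathcal O_1$, part one}
Let $1$ and $2$ be the overlapping pair, with $p_1\le p_2$. Chamber $3$ overlaps neither of them. Up to transposition there are two possibilities. Either $3$ shares no column with $1$ or $2$, or it shares a column with $1$ and a row with $2$. We begin with the first.

\begin{proposition}\label{prop:oneA}
Let a frame in Class $\mathcal O_1$ satisfy $X_3\cap(X_1\cup X_2)=\emptyset$. Then it has the dimensions of a model of Type {\rm II} or {\rm IV}.
\end{proposition}

\begin{proof}
By \eqref{eq:visible} the used columns are $3$, $1$, and $12$. So $X_2\subset X_1$, and Proposition \ref{prop:pressure}(a) gives
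\begin{equation}\label{eq:cols}
p_3h_3=2,\qquad p_1h_1=2,\qquad p_2h_2+p_1|Y_1\setminus Y_2|=3 .
\end{equation}
Replacing $Y_3$ by another set of the same measure does not affect admissibility. By optimality, one of $Y_3$ and $Y_1\cup Y_2$ contains the other, and any replacement with this property gives an optimal frame.

{\bf Case 1: $Y_2\subset Y_1$.} Then $h_2<h_1$ and $p_2=2/h_1+1/h_2$. Suppose that $h_3\ne h_1$. Choose $Y_3$, nested with $Y_1$, so that $\zeta=|Y_2\cap Y_3|$ is as small as possible. Then $\zeta=h_2$ if $h_3>h_1$, and $\zeta=\max\{0,h_2+h_3-h_1\}$ if $h_3<h_1$. In both cases $\zeta/h_3<h_2/h_1$.

The new frame has the same used columns and the same heights, so the column equations give the same pressures. But the column $23$ has value at least
\[
p_2h_2+p_3(h_3-\zeta)=3+\frac{2h_2}{h_1}-\frac{2\zeta}{h_3}>3,
\]
which contradicts Proposition \ref{prop:pressure}(a).

Hence $h_1=h_3=H$. Since $W=w_1+w_3$, we get
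\[
m=2W+3H+w_2+h_2\ge2\sqrt{6V}+2\sqrt{a_2}\ge P_{\rm IV}\ge m .
\]
So $a_2=c$, $w_2=h_2=\sqrt c$, $WH=V$, and $2W=3H$. Also $w_3=a_3/H$ and $w_2<w_1$. These are the dimensions of Type IV, with the square on one side of the segment.

{\bf Case 2: $Y_2\not\subset Y_1$.} There are used rows whose intersections with $\{1,2\}$ are $1$, $2$, and $12$. As the frame is reduced, these are all the used rows, and $H=|Y_1\cup Y_2|$. By \eqref{eq:half} we have $|X_1\setminus X_2|\ge w_1/2$.

If $h_3<H$, we move $Y_3$ inside $Y_1\cup Y_2$ so that the pure row $1$ becomes used. A used row containing $2$ but not $1$ then violates Lemma \ref{lem:protrusion}. So $h_3=H$, and the used rows are $13$, $23$, and $123$. Their equations are
\[
p_3w_3+p_1w_1=3,\qquad p_3w_3+p_2w_2=3,\qquad p_3w_3+p_2w_2+p_1(w_1-w_2)=4 .
\]
Dilate so that $p_1=1$, and put $s=w_2$. Then
\[
w_1=1+s,\qquad p_2=1+1/s,\qquad p_3w_3=2-s,
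\]
and $s\le1$ by \eqref{eq:two}. From \eqref{eq:cols} we have $h_1=2$. Put $t=H-2>0$. Then $|Y_1\setminus Y_2|=2+t-h_2$, and \eqref{eq:cols} yields
\[
h_2=s(1-t),\qquad w_3=\tfrac12(2-s)(2+t).
\]
Since $Y_1$ and $Y_2$ intersect, $h_2>t$, and \eqref{eq:st} holds. As $p_2>p_1$, the overlap is given to chamber $2$. Thus $(a_3,a_1,a_2)$ is the right-hand side of \eqref{eq:II} with $\lambda=1$.

It remains to check the order of the areas. We have $a_2<1$, $2<a_1<4$, and $a_3>2$. Suppose that $\delta=a_1-a_3$ is positive. Since $\delta/2<1=|X_1\setminus X_2|$, we may delete pure columns $1$ of measure $\delta/2$ and add pure columns $3$ of measure $\delta/H$. The new frame is admissible for the areas with $a_1$ and $a_3$ exchanged. Its energy is $m+2\delta(1/H-1/2)<m$, which is impossible. Hence $a_3\ge a_1>a_2$, and the dimensions are those of Type II.
\end{proof}

\subsection{Class $\mathcal O_1$, part two}
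We keep the labelling of the previous subsection.

\begin{proposition}\label{prop:oneB}
Suppose that, in a frame in Class $\mathcal O_1$, chamber $3$ shares a column with $1$ and a row with $2$. Then the frame has the dimensions of a model of Type {\rm III}.
\end{proposition}

\begin{proof}
No used row contains both $1$ and $3$, and no used column contains both $2$ and $3$. By \eqref{eq:visible} the used rows are $1$, $12$, and $23$. The used columns are $12$, $13$, and at most one pure column. Proposition \ref{prop:pressure}(a) gives
\begin{gather}
p_1w_1=2,\qquad p_2w_2+p_1|X_1\setminus X_2|=3,\qquad p_2w_2+p_3w_3=3,\label{eq:r}\\
p_2h_2+p_1y_1=3,\qquad p_1h_1+p_3h_3=3.\label{eq:c}
\end{gather}
Here $h_1=y_1+y_{12}$, $h_2=y_{12}+y_{23}$, and $h_3=y_{23}$.

If the pure column $3$ were used, then $p_3h_3=2$ and $p_1y_1<p_1h_1=1$. This contradicts \eqref{eq:half} for the column $12$.

Suppose next that the pure column $1$ is not used either. Then $X_3=X_1\setminus X_2$, and \eqref{eq:r} gives $p_3=p_1$. Now \eqref{eq:c} gives $p_2=p_1$. Dilate so that all pressures are $1$. Then $W=H=3$ and $x_2=W-w_1=1$. So the pure column $2$ is used, $h_2=2$, and $y_1=1$. The only empty cell lies in the pure row $1$ and the pure column $2$. Hence $V=8$ and $m=2V=2\sqrt{8V}$, against \eqref{eq:eight}.

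Thus the used columns are $1$, $12$, and $13$. Dilate so that $p_1=1$. Then $w_1=h_1=2$. Put $s=w_2$ and $t=h_3$. Equations \eqref{eq:r} and \eqref{eq:c} give
\[
p_2=1+1/s,\qquad p_3=1/t,\qquad w_3=(2-s)t,\qquad h_2=s(1-t).
\]
The bounds $p_2w_2\le2$ and $h_2>h_3$ yield \eqref{eq:st}. Lemma \ref{lem:protrusion}, applied to the row $23$, gives $2-s-(2-s)t<1$, that is, $t>(1-s)/(2-s)$. In particular $s>1/2$.

The overlap is given to chamber $2$, so $(a_1,a_2,a_3)$ is the right-hand side of \eqref{eq:III} with $\lambda=1$. Finally $a_1>3>a_2$, and $t<s/(1+s)$ implies
\[
a_2-a_3>\frac{s^2}{1+s}-\frac{(2-s)s^2}{(1+s)^2}=\frac{s^2(2s-1)}{(1+s)^2}>0 .
\]
So the areas are in the right order.
\end{proof}

\subsection{Class $\mathcal O_2$}
In this subsection and the next we label the chambers so that $p_1\le p_2\le p_3$.

\begin{proposition}\label{prop:twopairs}
A frame in Class $\mathcal O_2$ has the dimensions of a model of Type {\rm V}.
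\end{proposition}

\begin{proof}
One chamber overlaps both of the others. After transposition, these two have no common column.

{\bf Case 1: chamber $3$ overlaps $1$ and $2$.} The columns $13$ and $23$ are used. By \eqref{eq:visible}, so are the columns $1$ and $2$. This is impossible in a reduced frame.

{\bf Case 2: chamber $2$ overlaps $1$ and $3$.} The used columns are $12$, $23$, and, by \eqref{eq:visible}, the pure column $1$. There are three used rows: one contains $2$ and $3$, one contains $2$ but not $3$, and one contains $1$ but not $2$. Call the last one $S$. By \eqref{eq:half} for the column $12$, we have $y_S\ge1/p_1\ge h_1/2$.

If $S=\{1\}$, the column $23$ violates Lemma \ref{lem:protrusion}. So $S=\{1,3\}$, and $h_3>y_S$. Since $X_3\subset X_2$, removing $3$ from the used row which contains $2$ and $3$ lowers $g$ by $(p_3-p_2)w_3$. This number is at least $1$, while $p_3w_3\le2$. Hence $p_3\ge2p_2\ge2p_1$. But then $p_3h_3>2p_1y_S\ge2$, against \eqref{eq:two}.

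{\bf Case 3: chamber $1$ overlaps $2$ and $3$.} The columns $12$ and $13$ are used. If one of the rows $12$ and $13$ is not used, then the overlaps and \eqref{eq:visible} show that the rows $123$ and $1$ are both used. No used column contains both $2$ and $3$, so
\[
g(12)+g(13)=g(1)+g(123).
\]
In either situation we therefore have $g(123)=4$. It follows that
\[
p_1|X_1\setminus(X_2\cup X_3)|=g(123)-g(23)\ge1 .
\]
So $|X_1\setminus(X_2\cup X_3)|\ge w_1/2$. The used columns are thus $1$, $12$, and $13$, and $w_1=W$.

If the pure row $1$ is not used, we decrease $y_{12}$ and $y_{13}$ by a small $\varepsilon$, and increase $y_1$ and $y_{123}$ by $\varepsilon$. This changes neither the dimensions nor the left-hand sides of \eqref{eq:adm}. Lemma \ref{lem:protrusion} now shows that every used row contains $1$. So $h_1=H$, and Lemma \ref{lem:span} applies.
\end{proof}

\subsection{Class $\mathcal O_3$}

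\begin{proposition}\label{prop:three}
Class $\mathcal O_3$ is empty.
\end{proposition}

\begin{proof}
By \eqref{eq:visible}, the three used columns of such a frame are $T_1\supset\{2,3\}$, a column $T_2$ containing $2$ but not $3$, and a column $T_3$ containing $1$ but not $2$. The used rows $S_1,S_2,S_3$ have the same description.

Suppose that $S_3=T_3=\{1\}$. Since $1$ and $3$ overlap, $S_1=T_1=\{1,2,3\}$. By \eqref{eq:half} and Lemma \ref{lem:protrusion}, every used row and every used column contains $1$. Then $2$ and $3$ do not overlap, by Lemma \ref{lem:span}. This is a contradiction.

So we may assume that $T_3=\{1,3\}$. Some used column contains $1$ but not $3$, whence $T_2=\{1,2\}$. Now $X_1\subset X_2\cup X_3$, and \eqref{eq:half} shows that the row $123$ is not used. The three overlaps then require the rows $12$, $13$, and $23$. No pure row or column is used, so that $m\ge3W+3H\ge6\sqrt V$. This contradicts \eqref{eq:eight}.
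\end{proof}

\section{Dimensions of arbitrary minimisers}\label{sec:all}

We now remove the assumption that the frame is reduced. We call a model {\it upright} if it is positioned as in the Introduction, and {\it turned} if it is transposed. The widths and heights of the chambers are denoted by $w_A$, $h_A$, and so on.

\begin{lemma}\label{lem:widths}
Let an optimal frame have the dimensions of a model.
\begin{enumerate}
\item[\rm (a)] The model is a turned one of Type {\rm IV} if and only if two chambers have width $W$. It is a turned one of Type {\rm II} if and only if exactly one chamber has width $W$ and the other two widths add up to more than $W$.
\item[\rm (b)] For all other models, each chamber $i$ satisfies $w_ih_i=a_i$ or the pure column $i$ is used.
\end{enumerate}
\end{lemma}

\begin{proof}
In the upright Types I, II, IV and in the turned Type III no chamber has width $W$. In the turned Type I, the upright Type III, and Type V, only $A$ can have width $W$, and $w_B+w_C\le W$. In the turned Type II with $\lambda=1$, we have $w_A=W=2+t$, $w_B=2$, and $t<w_C<1$. In the turned Type IV, $w_A=w_B=W$. This proves (a).

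For (b) we only need to consider chambers which are not rectangles in the model. The pure column $i$ is used whenever the other two widths add up to less than $W$. This applies to $B$ in the upright Type II, and to $A$ in Type III and in Type V.

There remains the upright Type IV. As $WH=V$, no cell is empty. Since $h_C<H$, the pure column $C$ is not used. From $w_A+w_B=W$ we infer that $X_A$ and $X_B$ are disjoint. A used row containing $C$ also contains $A$ and $B$, and it gives positive length to both by Proposition \ref{prop:pressure}(c). But all of $R_C$ is given to $C$, because $|R_C|=c$. Hence neither $X_A$ nor $X_B$ is contained in $X_C$, and the pure columns $A$ and $B$ are used.
\end{proof}

\begin{proposition}\label{prop:all}
Every optimal frame has the dimensions of a model.
\end{proposition}

\begin{proof}
We use induction on the total number of used row and column types. Reduced frames are covered by Sections \ref{sec:zero} and \ref{sec:other}. After transposition, we may therefore assume that at least four row types are used. Fix a filling.

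{\bf Step 1: splitting the frame.} The vectors $v_S$ of the used rows satisfy a nontrivial relation $\sum_S\gamma_Sv_S=0$. Proposition \ref{prop:pressure}(c) gives $\sum_S\gamma_S(\#S+1)=0$, so $\gamma$ has entries of both signs. We move $y$ in the directions $\pm\gamma$ until an entry vanishes, keeping $x$ and the filling. This gives two optimal frames $(x,y^\pm)$ with fewer used types, and $y$ is a convex combination of $y^+$ and $y^-$. By induction both have the dimensions of models. They have the same widths, and the heights are linear in $y$.

{\bf Step 2: the pressures agree.} Let $p^\pm$ be pressures for $(x,y^\pm)$. Since $g$ depends only on $x$ and on the pressures, $p^\pm\cdot v_S\le\#S+1$ for all $S$. Multiply by $y_S$ and sum. Both sides become $m/2$, by Proposition \ref{prop:pressure}(b). Hence $p^\pm\cdot v_S=\#S+1$ for every row used by $y$.

These vectors $v_S$ have at least four different supports. The nonzero nonnegative vectors in a plane have at most three: those of the two boundary rays of the cone they form, and that of its interior. So the $v_S$ span $\R^3$, and $p^+=p^-=:p$.

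{\bf Step 3: comparing the heights.} The cases in Lemma \ref{lem:widths}(a) are recognised from the widths, so they occur for both frames or for neither.

If they occur for neither, then $h_i^\pm=2/p_i$ when the pure column $i$ is used, and $h_i^\pm=a_i/w_i$ when it is not. Since $H^\pm+\sum_ih_i^\pm=m/2$, the two frames have the same dimensions.

If both models are turned ones of Type II, the chambers play the same roles in both, because $w_A>w_B>w_C$. We have $h_A^\pm=a/w_A$, $h_C^\pm=c/w_C$, and $H^\pm=h_A^\pm+h_B^\pm$. The identity $H^\pm+\sum_ih_i^\pm=m/2$ again shows that the dimensions agree.

If both models are turned ones of Type IV, they differ only in the area $\tau$ of the part of the square which lies on the side of $A$. The dimensions are affine in $\tau$, and the possible values of $\tau$ form an interval. In all cases $(x,y)$ has the dimensions of a model.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}.i} and {\rm\ref{thm:main}.ii}]
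By Proposition \ref{prop:rows}, every cluster with the given areas has $P\ge m$. By Proposition \ref{prop:all}, some model has the dimensions of an optimal frame. It is orthoconvex, so its perimeter is $m$. Together with \eqref{eq:upper} this proves i.

A cluster has perimeter $m$ if and only if it is orthoconvex and its frame is optimal. The energy of a frame depends only on its dimensions. So, by Proposition \ref{prop:all}, the frame is optimal if and only if it has the dimensions of a model of perimeter $m$. This proves ii.
\end{proof}

\section{Proof in the lattice setting}\label{sec:lattice}

\begin{proof}[Proof of Corollary \ref{cor:lattice}]
Replacing lattice points by unit squares turns a lattice configuration into a cluster with the same perimeter. Hence $m\le m_\Z$.

Conversely, take a model of perimeter $m$. It is a union of cells of a grid with at most four rows and four columns. Round the height of each row and the width of each column down to an integer. The result is an orthoconvex union of unit squares whose dimensions have not increased, so its perimeter is at most $m$. Each chamber has lost an area of at most $4(W+H)\le4m$.

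Any $n$ lattice points can be arranged with perimeter at most $4\lceil\sqrt n\,\rceil$. We restore the missing points of each chamber as a separate set of this kind. By \eqref{eq:eight}, the additional cost is at most $KV^{1/4}$.
\end{proof}

\end{document}
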